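\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Av}{\mathbf{E}}
\newcommand{\hd}[1]{\par\medskip\noindent\textbf{#1}}
\newcommand{\sd}[1]{\par\medskip\noindent\textsl{#1}}

\begin{document}
\title{\textbf{The non-real poles of the Igusa zeta function for curves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The real poles of Igusa's $p$-adic zeta function of a plane curve were determined by Ibadula and Segers. We treat the non-real poles, with no hypothesis on the reduction of the curve. If $p$ exceeds an absolute constant, every rupture curve whose ratio $\nu/N$ is not minimal contributes to all of its candidate poles. This fails for $p=2$. If $p$ exceeds an explicit bound depending only on the resolution graph, we also determine exactly when contributions cancel.
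\end{abstract}

\section{Introduction}

The poles of Igusa's zeta function $Z_f(s)$ govern the number of solutions of $f\equiv0$ modulo powers of a prime. Their real parts give the rates of growth, and their imaginary parts give the periodic fluctuations. For a plane curve singularity the real poles are known over every $p$-adic field. This paper is about the other ones.

Igusa \cite{Ig} found all poles of an absolutely analytically irreducible curve, after work of Strauss \cite{St} and Meuser \cite{Me}. For a general curve, Loeser \cite{Lo} showed that the only exceptional curves which can contribute to a candidate pole of expected order one are the rupture curves (see Section 2). Veys \cite{V1} proved a converse for real candidate poles and almost all completions of a number field. Ibadula and Segers \cite{IS} then determined the real poles over an arbitrary $p$-adic field by finding the sign of each contribution. At a non-real candidate pole there is no sign. They proved that the contribution is non-zero when the exceptional curve has exactly three special points, all rational, and they left the other cases open \cite[Proposition 2 and the remark after it]{IS}. An example of Segers \cite[2.8]{Se} shows that the contribution can vanish. Later work includes a computation of $Z_f(s)$ by toric modifications \cite{HLN} and the study of the poles of the complex and the real motivic zeta functions of curves \cite{Bl,Ja}.

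We work in the setting of \cite{IS}: the field is not extended, the branches need not be defined over it, and the reduction may be arbitrarily bad. Let $\lambda_0$ be the smallest ratio $\nu_i/N_i$ in the resolution graph, and leave aside the candidate poles of the strict transform. The main part of the Theorem in Section 4 is the following.
\begin{quote}
\textsl{There is an absolute constant $p_0$ such that, for every $p$-adic field with $p\ge p_0$ and every $f$, a complex number $s_0$ with $\Rea s_0<-\lambda_0$ which is a candidate pole of exactly one rupture curve is a pole.}
\end{quote}
Note that $p_0$ does not depend on $f$. We do not compute it, but $p\ge7k$ also suffices, where $k$ is the number of closed special points on the rupture curve. The Theorem further determines all poles of order two and treats the line $\Rea s=-\lambda_0$. For $p$ above an explicit bound depending only on the graph, it gives a necessary and sufficient condition for $s_0$ to be a pole, however many rupture curves share it.

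One would like every candidate pole of a rupture curve to be a pole, as happens for real ones. We show that none of the three restrictions above can be removed. The statement is false for $p=2$, and on the line $\Rea s=-\lambda_0$ it is false for every $p$ (end of Section 3). If rupture curves share their candidate poles, then over every $p$-adic field any pattern of poles allowed by \cite{IS} and by Galois conjugation occurs (Proposition 4).

We start from the residue formula of Langlands \cite{La} and Segers \cite{Se}, and we write it as a sum over the Bruhat--Tits tree. A finite tree of roots already appears in \cite[Lemma 3]{IS}. In place of signs we use linear functionals on the number field containing the residue, and primitive prime divisors in the spirit of Zsigmondy \cite{Zs}.

\section{Definitions and tools}

Let $K$ be a finite extension of $\Q_p$, with valuation ring $R$, maximal ideal $P=\pi R$ and $q=\#R/P$. We extend $\ord$ to an algebraic closure $\bar K$ and put $|z|_K=q^{-\ord z}$. The symbol $|\cdot|$ denotes the complex modulus. Let $f\in K[x_1,x_2]$, and let $X\subset K^2$ be an open and compact set in which $f_{red}$ has exactly one singular point $P_0$. Then $Z_f(s)=\int_X|f|_K^s\,|dx|$ belongs to $\Q(q^{-s})$.

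Let $g:Y\to X$ be the embedded resolution obtained by blowing up $P_0$ and then, successively, the $K$-rational points where there are no normal crossings. The exceptional curves and the components of the strict transform are denoted by $E_i$. The multiplicities of $f\circ g$ and $g^*dx$ along $E_i$ are $N_i$ and $\nu_i-1$. For $s_0\in\mathbb C$ we always write
\[ t=q^{-s_0},\qquad \lambda=-\Rea s_0 . \]
We call $s_0$ a candidate pole of $E_i$ if $t^{N_i}=q^{\nu_i}$. The order of a pole $s_0$ is at most the largest number of $E_i$ with candidate pole $s_0$ which have a common point.

The resolution graph has one vertex for each exceptional curve and one for each analytic branch of the strict transform above $P_0$. It is a tree. The vertices where $\nu_i/N_i$ takes its minimum $\lambda_0$ form a connected subgraph $\mathcal M$, and the ratios strictly increase away from $\mathcal M$ (\cite{V2}, \cite[Section 4]{IS}). We call the curves in $\mathcal M$ \textsl{minimal}.

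\sd{The residue formula.} Fix an exceptional curve $E$ with numerical data $(N,\nu)$ and a candidate pole $s_0$ of $E$. Take coordinates $(y_1,y_2)$ at the point whose blowing-up creates $E$. Let $\gamma$ and $\delta$ be the lowest degree parts of the pull-back of $f$ and of the Jacobian. These binary forms have degrees $N$ and $\nu-2$, and the zeros of $\delta$ are $K$-rational zeros of $\gamma$.

The zeros $\theta\in\mathbb P^1(\bar K)$ of $\gamma$ are the \textsl{special points}, and $k=k(E)$ is the number of their Galois orbits. We call $E$ a \textsl{rupture curve} if it has at least three special points or a non-rational one. Let $M_\theta$ and $\mu_\theta-1$ be the multiplicities of $\theta$ in $\gamma$ and $\delta$, and put
\[ \alpha_\theta=\mu_\theta+s_0M_\theta,\qquad b_\theta=1-\Rea\alpha_\theta,\qquad\text{so that}\qquad \sum_\theta b_\theta=2. \]
We use the following known facts (\cite[Section 2]{IS}, \cite[2.6 and 3.1]{Se}).

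The rational special points are the points where $E$ meets another component $E_j$ in $Y$. For such a point, $b_\theta-1$ has the sign of $\nu/N-\nu_j/N_j$, and $s_0$ is a candidate pole of $E_j$ if and only if $q^{\alpha_\theta}=1$. So $E$ is not minimal if and only if some $b_\theta>1$.

With $z=y_1/y_2$, consider the complex measure
\[ \omega=|\gamma(z,1)|_K^{s_0}\,|\delta(z,1)|_K\,|dz| \]
on $E$. Its integrals over the small annuli around a rational special point $\theta$ form a geometric series with ratio $q^{-\alpha_\theta}$. Suppose that none of these ratios is $1$, and sum each series by the rule $\sum_{j\ge0}u^j=1/(1-u)$. Then the contribution of $E$ to the residue at $s_0$ is
\begin{equation}\label{res}
\mathcal R=\frac{(q-1)^2}{q^2N\log q}\,\Psi,\qquad\text{where}\qquad \Psi=\Psi_E=\frac q{q-1}\int_E\omega .
\end{equation}
It is zero if $E$ is not a rupture curve.

The next lemma is a standard property of log discrepancies on surfaces.

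\hd{Lemma 1.} If $\mu_\theta=1$, then $b_\theta=\lambda M_\theta>0$. If $\mu_\theta\ge2$, then $b_\theta\ge1/2$.

\hd{Proof.} The first claim is clear. For the second, perform on the affine plane only the blowing-ups needed to create $E$. The other exceptional curves $E_j$ then have $E_j^2=-e_j\le-2$. Put $a_j=\nu_j-\lambda N_j$ and $D=\sum(1-a_j)E_j$. Let $C$ be the strict transform of the divisor of $f$ and $\mathcal K$ the canonical divisor. Then $(\mathcal K+E+D+\lambda C)\cdot E_j=0$ and $\mathcal K\cdot E_j=e_j-2\ge0$. Hence $D\cdot E_j\le0$ for all $j$, and $D\ge0$ because the intersection form is negative definite. If $E_j$ meets $E$, we get $(e_j-2)+1-e_j(1-a_j)\le0$, so $a_j\le1/2$. A point with $\mu_\theta\ge2$ lies on such an $E_j$, with $\mu_\theta=\nu_j$ and $M_\theta\ge N_j$. Thus $\Rea\alpha_\theta\le a_j\le 1/2$. $\qquad\Box$

\sd{The tree.} For a lattice $L\subset K^2$, let $\ord_L\gamma$ be the least order of a coefficient of $\gamma$ written in a basis of $L$. The \textsl{weight}
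\[ w(L)=\operatorname{vol}(L)\,t^{\ord_L\gamma}\,q^{-\ord_L\delta} \]
depends only on the homothety class of $L$, since $t^N=q^\nu$. These classes are the vertices of the Bruhat--Tits tree, which is $(q+1)$-regular and has $\mathbb P^1(K)=E$ as its set of ends. A linear change of $(y_1,y_2)$ changes neither $w$ nor $\omega$. We identify the class of the lattice spanned by $(a,1)$ and $(\pi^n,0)$ with the ball $B=a+P^n$. By Gauss's lemma,
\begin{equation}\label{gauss}
\ord_B\gamma=\text{const}+\sum_{\theta\ne\infty}M_\theta\min(n,\ord(\theta-a)),
\end{equation}
and similarly for $\delta$.

For $B'=a+P^{n+1}$ put
\[ l_\theta(B,B')=\min(n+1,\ord(\theta-a))-\min(n,\ord(\theta-a))\in[0,1], \]
with $l_\infty(B,B')=0$, and put $l_\theta(B',B)=1-l_\theta(B,B')$. For any two neighbours, $w(B')/w(B)$ depends only on the numbers $l_\theta(B,B')$, and
\[ |w(B')/w(B)|=q^{b(B,B')-1},\qquad\text{where}\qquad b(B,B')=\sum_\theta b_\theta\,l_\theta(B,B'). \]
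Given $B$ and $\theta$, at most one neighbour $B'$ has $l_\theta(B,B')>0$. It follows that $\sum_{B'}b(B,B')\le2$, and that each $l_\theta$ is non-increasing along a path. So $\log|w|$ is concave along paths.

\hd{Lemma 2.} Suppose that $b=b(B,B')<1/2$. The integral of $\omega$ over the ends reached from $B$ through $B'$ equals $q^{-1}w(B)\Av(t^\phi)$. Here $\Av$ is an average over these ends, and $\phi$ is a function with values in $\Z_{\ge0}$. If $b=0$, then $\phi=0$. If $q\ge4$, then $\Av(|t|^\phi-1)\le2(q^b-1)$.

\hd{Proof.} We may assume $B=a+P^n$ and $B'=a+P^{n+1}$, and we average over $B'$ with the Haar measure. By Lemma 1, $\delta$ has no zero in $B'$. So the formula holds with $\phi(z)=\ord\gamma(z,1)-\ord_B\gamma$, and
\[ |t|^{\phi(z)}=q^b\prod_{l_\theta(B,B')=1}q^{b_\theta(\ord(z-\theta)-n-1)} . \]
The product does not decrease if each $\theta$ is replaced by a nearest point of $B'$. The $b_\theta$ in it have sum at most $b$. By H\"older's inequality its average is at most $(1-q^{-1})/(1-q^{b-1})$. Thus $\Av(|t|^\phi-1)\le q(q^b-1)/(q-q^b)$. $\qquad\Box$

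\sd{The expansion of $\Psi$.} Let $E$ be a rupture curve, with $q^{\alpha_\theta}\ne1$ for all rational special points. Choose a root $B_0$ and orient the edges away from it. The root and the edges with $b>0$ form a subtree $\Gamma$, which is a union of at most $k$ paths starting at $B_0$. If $\deg$ denotes the degree in $\Gamma$, then $\sum_{B\in\Gamma}|2-\deg B|\le2k$. The case $b=0$ of Lemma 2 gives $(q-1)\Psi=\sum_{B\in\Gamma}(q+1-\deg B)w(B)$, that is,
\begin{equation}\label{exp}
\Psi=\sum_{B\in\Gamma}w(B)+\sum_{B\in\Gamma}(2-\deg B)\sum_{j\ge1}q^{-j}w(B).
\end{equation}

Let $\G$ be the group of the numbers $\xi p^r$ with $\xi$ a root of unity and $r\in\Q$. It contains $t$ and all weights. A \textsl{string} is a sum of elements of $\G$ with strictly decreasing moduli, which is either finite or eventually geometric. We now fix the root.

Suppose first that $E$ is not minimal. Choose $z$ so that $b_\infty>1$, and put
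\[ \beta=2-b_\infty=\sum_{\theta\ne\infty}b_\theta\in(0,1),\qquad y=q^{\alpha_\infty},\qquad |y|=q^{\beta-1}. \]
There are at least two finite special points. So we can take $B_0=a+P^n$ with $n$ maximal such that $\ord(\theta-a)\ge n$ for all of them. The balls containing $B_0$ have weights $y^{-j}w(B_0)$, $j\ge0$. In (\ref{exp}) we replace their sum by the equal quantity $-\sum_{j\ge1}y^jw(B_0)$. The edges below $B_0$ have $b<\beta$. Therefore (\ref{exp}) is a sum of at most $3k$ strings, and $-yw(B_0)$ is its only term of largest modulus.

Suppose next that $E$ is minimal. All $b_\theta$ are at most $1$, so $|w|$ attains a maximum. We call the vertices where it does the \textsl{peaks}. By concavity they form a subtree, on whose edges $b=1$. Since $\sum_{B'}b(B,B')\le2$, this subtree is a path. It is not infinite in both directions, because $E$ is a rupture curve. Let $B_0$ be an end vertex of it. Along this path each $l_\theta$ is non-increasing and $\sum b_\theta l_\theta=1$, so each $l_\theta$ is constant. Hence the peaks have weights $\zeta^jw(B_0)$ for a root of unity $\zeta$; for a single peak we take $\zeta=1$. If there are infinitely many peaks, then $\zeta\ne1$ and their total weight is $w(B_0)/(1-\zeta)$. The other terms of (\ref{exp}) have smaller modulus and form at most $3k$ strings.

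In both cases, for $r>0$ we let $\Psi_E(r)$ be the sum of the terms of modulus $r$. Thus $\Psi_E=\sum_r\Psi_E(r)$.

\sd{Radicals.} The maximal cyclotomic field $\Q^{ab}$ contains $p^r$ if and only if $2r\in\Z$. By Kummer theory, elements of $\G$ whose moduli are distinct modulo $p^{\Z/2}$ are therefore linearly independent over $\Q^{ab}$. Every element of $\G$ has a rational power, so a $\Q$-linear map can be applied term by term to a convergent geometric series in $\G$. Let $\tau$ be the normalised trace, which sends an algebraic number to the mean of its conjugates.

\hd{Lemma 3.} Let $p$ be odd. If all terms of a string $S$ have modulus less than $1$, then $|\tau(S)|<2/(p-2)$.

\hd{Proof.} Let $u\in\G$. If $|u|\notin p^{\Z/2}$, then $\tau(u)=0$. If $|u|=p^{-j}$, then $|\tau(u)|\le p^{-j}$. If $|u|=p^{1/2-j}$, write $u=p^{-j}\xi\xi'\sum_a(\frac ap)\zeta_p^a$, with $\xi$ of order prime to $p$ and $\xi'$ of $p$-power order. Then $\tau(u)=p^{-j}\tau(\xi)\sum_a(\frac ap)\tau(\xi'\zeta_p^a)$. The last sum is $\pm p/(p-1)$ if $\xi'$ has order $p$, and $0$ otherwise. Summing over $j\ge1$ gives $|\tau(S)|\le(2p-1)/(p-1)^2<2/(p-2)$. $\qquad\Box$

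\section{The contribution of a single exceptional curve}

\noindent\textsl{Setting of Propositions 1, 2 and 3.} Let $E$ be a rupture curve, and let $s_0$ be any candidate pole of $E$ with $q^{\alpha_\theta}\ne1$ for all rational special points $\theta$. This condition is automatic if $E$ is not minimal. Let $\mathcal R$ be the contribution (\ref{res}). We denote by $p_0$ a sufficiently large absolute constant.

\hd{Proposition 1.} Suppose that $E$ is not minimal. If $p\ge p_0$ or $p\ge7k$, then $\mathcal R\ne0$.

\hd{Proof.} By Lemma 3, $\tau(\Psi/(yw(B_0)))$ differs from $-1$ by less than $6k/(p-2)$. Since $k\ge2$, this settles the case $p\ge7k$.

Now let $p$ be large. We use Lemmas 4 and 5, which are proved below. The symbol $o(1)$ denotes a quantity which tends to $0$ as $p\to\infty$, uniformly in all other data.

\sd{First case: $\beta<1/2$.} By Lemma 1, $\mu_\theta=1$ for all finite $\theta$. So $y=t^{N-M_\infty}/q$, and the group $G=\langle q,t\rangle$ has cyclic quotient $G/\langle y\rangle$. By (\ref{exp}), $\Psi$ is the sum of $-yw(B_0)/(1-y)$ and finitely many terms $a/(1-u)$. Here $a\in\Z[G]$, and $u$ is either $q^{-1}$ or $q^{-\alpha_\theta}$ with $\theta$ finite. In each case
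\[ |y|^2<q^{-1}\le|u|<|y| . \]
Lemma 4 provides a valuation $v$ for which the elements of $G$ are units and $v(1-u)<v(1-y)$ for all these $u$. So the first term has smaller valuation than all the others, and $\Psi\ne0$.

\sd{Second case: $\beta\ge1/2$.} We construct a linear functional which is non-zero on $\Psi$.

\sd{Step 1: decomposition into annuli.} Descend from $B_0$, always along an edge with largest $b$, and take the limit point as the origin of $z$. Every edge leaving the path $(P^i)_{i\in\Z}$ then has $b\le\beta/2<1/2$. By Lemma 1, $\mu_\theta=1$ for $\theta\ne0,\infty$. By (\ref{gauss}), $w(P^i)=Cy^it^{-j_i}$ with a constant $C\ne0$ and integers
\[ j_i=\sum_{\theta\ne0,\infty}M_\theta\max(0,i-\ord\theta). \]
Put $d_i=j_i\log|t|$. This sequence is convex, non-decreasing, zero for $i\ll0$, and not identically zero. Let $\Av_i$ denote the average over $\{\ord z=i\}$. Our summation rule gives $\sum_{i\in\Z}y^i=0$, so Lemma 2 yields the absolutely convergent series
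\begin{equation}\label{ann}
\Psi/C=\sum_{i\in\Z}y^i\bigl(\Av_i(t^{\phi-j_i})-1\bigr).
\end{equation}

The edges leaving the path at $P^i$ have total $b$ at most $\sigma_i=\sum_{\ord\theta=i}b_\theta$. We have $\sum\sigma_i\le1$ and $\sigma_i\le d_{i+1}-d_i$. For $b\le\beta/2$, convexity gives $q^b-1\le4bq^{\beta/2}$. Put $D_i=\Av_i(|t|^\phi-1)$ and $\varepsilon=16q^{\beta/2-1}$. Lemma 2 gives $D_i\le\varepsilon\sigma_i$, so
\begin{equation}\label{dust}
D_i\le\varepsilon\min(1,d_{i+1}-d_i),\qquad \sum_iD_i\le\varepsilon=o(1).
\end{equation}

\sd{Step 2: the functional.} Put $\eta_i=\min(d_i,1)$ and $A=q^{1/8}/|y|$. Then $\varepsilon A=16q^{1/8-\beta/2}=o(1)$. After multiplying $z$ by a power of $\pi$, we may assume that $\eta_iA^{-i}$ is largest at $i=0$. Then $\eta_0>0$, and for all $i$
\begin{equation}\label{max}
\eta_i\le A^i\eta_0,\qquad D_i\le\varepsilon A^{i+1}\eta_0 .
\end{equation}
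Put
\[ \kappa=-\log|y|,\qquad\kappa'=\min(\kappa,1),\qquad h=\kappa'\eta_0/200 . \]
Let $\Lambda$ be the map of Lemma 5 for this $h$ and for the set of the $y^i$ with $0\le i\kappa\le\frac14\log p$. Apart from a geometric series, (\ref{ann}) is an integral which consists of finitely many terms and convergent geometric series. Since $|\Lambda(u)|\le|u|$ on $\G$, we may therefore apply $\Lambda$ under the sum and the averages.

We have $\bigl||t|^{\phi-j_i}-1\bigr|\le(|t|^\phi-1)+\eta_i$. By Lemma 5(iii) and (\ref{max}), the terms with $i<0$ contribute, in modulus, at most
\[ \frac3h\sum_{i<0}|y|^i(D_i+\eta_i)\le\frac{3\eta_0}h(1+\varepsilon A)\sum_{i<0}q^{i/8}=\frac{o(1)}{\kappa'} . \]
Since $1-|y|\ge\kappa'/2$, the sum $\sum_{i\ge0}\Lambda(y^i)$ differs from $\sum_{i\ge0}|y|^i$ by at most $4p^{-1/4}/\kappa'$. For $i\ge0$ put
\[ T_i=|y|^{-i}\,\Av_i\bigl|\Lambda(y^it^{\phi-j_i})\bigr|,\qquad\Delta_i=1+D_i-T_i . \]
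With (\ref{dust}) we obtain
\[ \Rea\Lambda(\Psi/C)\le-\Theta+o(1)/\kappa',\qquad\text{where}\qquad\Theta=\sum_{i\ge0}|y|^i\Delta_i . \]
It remains to show that $\kappa'\Theta$ is bounded below by a positive absolute constant.

\sd{Step 3: two bounds for $\Delta_i$.} From $T_i\le\exp(-d_i)(1+D_i)$ we get
\begin{equation}\label{ba}
\Delta_i\ge1-\exp(-d_i)\ge0 .
\end{equation}
Let $r_i$ be the distance from $d_i$ to $\kappa\Z$. We claim that
\begin{equation}\label{bb}
\Delta_i\ge1-2D_i/r_i\qquad\text{if }i\kappa+d_i\le2\text{ and }r_i\ge2h .
\end{equation}
Indeed, where $\phi\log|t|<r_i/2$, the number $\log|y^it^{\phi-j_i}|$ lies in $[-2,0]$ at distance more than $h$ from $\kappa\Z$. There $\Lambda(y^it^{\phi-j_i})=0$ by Lemma 5(ii), as $p$ is large. Elsewhere $|t|^\phi\le(1+2/r_i)(|t|^\phi-1)$. Hence $T_i\le(1+2/r_i)D_i$, which proves the claim.

\sd{Step 4: the lower bound for $\Theta$.} Suppose that $\kappa\ge1/10$. If $d_0\ge1/20$, we use (\ref{ba}) for $i=0$. If not, then $r_0=d_0=\eta_0$, and (\ref{bb}) and (\ref{max}) give $\Delta_0\ge1-2\varepsilon A\ge1/2$.

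Suppose that $\kappa<1/10$, and put $J=\lceil1/\kappa\rceil$. If $d_{2J}\ge1/100$, then (\ref{ba}) for $i\ge2J$ gives $\kappa\Theta\ge\exp(-3)(1-\exp(-1/100))$. So assume $d_{2J}<1/100$. By convexity, $d_{i+1}-d_i\le\kappa/100$ for all $i\le J$. By (\ref{max}) we have $d_{-1}\le d_0/2$, and hence $d_0\le\kappa/50$. We discard two kinds of indices in $[0,J)$.

First we discard those with $d_{i+1}>A^2d_i$. There are at most $J/2$ of them, since $d_J\le A^Jd_0$.

Next we discard those with $|d_i-n\kappa|\le\kappa/100$ for some integer $n\ge1$. For a given $n$, let $i$ be the first such index, and put $s=d_i-d_{i-1}\in(0,\kappa/100]$. Later increments are at least $s$, so at most $1+\kappa/(50s)\le3\kappa/(100s)$ indices are discarded for this $n$. Earlier increments are at most $s$, so at least $\kappa/(3s)$ indices $j\in[0,i)$ have $(n-\frac34)\kappa\le d_j\le(n-\frac14)\kappa$. Thus at most $J/10$ indices are of the second kind.

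At least $2J/5$ indices remain. Each of them satisfies $r_i\ge\min(d_i,\kappa/100)\ge2h$. By (\ref{dust}) it also satisfies
\[ D_i\le\varepsilon\min(A^2d_i,\kappa/100)\le\varepsilon A^2r_i . \]
Here $\varepsilon A^2\le16\exp(1/5)\,q^{-1/4}=o(1)$. So (\ref{bb}) gives $\Delta_i\ge1/2$ for these indices, and $\kappa\Theta\ge\exp(-1)/5$. $\qquad\Box$

\medskip
We now prove the two lemmas. The first is a variant of Zsigmondy's theorem for radicals.

\hd{Lemma 4.} Let $p\ge23$, let $G\subset\G$ be a finitely generated subgroup, and let $y\in G$ be such that $|y|\ne1$ and $G/\langle y\rangle$ is cyclic. Then there is a valuation $v$ of $\bar\Q$ above a prime $\ell\ne p$ such that $v(1-u)<v(1-y)$ for all $u\in G$ with $|u|\notin|y|^\Z$.

\hd{Proof.} Let $v$ be a valuation above $\ell\ne p$, with $v(\ell)=1$. For $x\in\G$ with $|x|\ne1$, let $H(x)$ be the maximum of $v(\xi x-1)$ over all roots of unity $\xi$. Call $x$ \textsl{primitive} at $v$ if $v(x-1)=H(x)>0$. The function
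\[ \Phi_n(s)=\sum_{\xi^n=1}\min(s,v(\xi-1)) \]
is strictly increasing in $s\ge0$. For $s>0$ it depends only on the $\ell$-part of $n$, and it increases strictly with that part. The ultrametric inequality gives
\[ v(x^n-1)=\Phi_n\Bigl(\max_{\xi^n=1}v(\xi x-1)\Bigr),\qquad H(x^n)=\Phi_n(H(x)). \]
So $x^n$ is primitive if and only if $\xi x$ is primitive for some $\xi$ with $\xi^n=1$.

We claim that every $x\in\G$ with $|x|>1$ is primitive at some $v$. Let $n\ge1$ be minimal with $|x|^n\in p^{\Z/2}$. The $\xi x$ with $\xi^n=1$ are conjugate, so we may replace $x$ by $x^n$. Thus $x=\xi_0p^r$ with $2r\in\Z_{>0}$.

Suppose that $x$ is nowhere primitive, and let $v(x-1)>0$, which forces $\ell\ne p$. Then $v(x-1)=v(\xi-1)\le1/(\ell-1)$ for some root of unity $\xi\ne1$. If $\ell$ is odd, it follows that $\ell$ ramifies in $\Q(\xi_0,\sqrt p)$, so it divides the order $d$ of $\xi_0^2$. Since $\xi_0^2\equiv p^{-2r}$ at $v$, the prime-to-$\ell$ part of $d$ divides $\ell-1$. Hence $\ell$ is the largest prime factor of $d$. So the algebraic integer $x-1$ divides $2\ell^{1/(\ell-1)}$ for a single odd prime $\ell$. This is impossible, because all conjugates of $x-1$ have modulus at least $\sqrt{23}-1>2\sqrt3\ge2\ell^{1/(\ell-1)}$. The claim follows.

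Write $G=G_{tors}\times\langle x_0\rangle$ with $|x_0|>1$. The group $G_{tors}$ injects into the finite cyclic group $G/\langle y\rangle$. So there is a character $\chi$ of $G$ with kernel $\langle y\rangle$ which is the identity on $G_{tors}$. Put $x=x_0/\chi(x_0)$. Every $u\in G$ equals $\chi(u)x^{n(u)}$ with $n(u)\in\Z$, and $y=x^{n(y)}$. Choose $v$ at which $x$ is primitive. Then $v(1-y)=\Phi_{|n(y)|}(H(x))>0$.

Let $n(y)\nmid n(u)$ and $v(1-u)>0$. Then $\chi(u)\equiv1$ at $v$, so $\chi(u)$ has $\ell$-power order, and $n(y)$ divides $\ell^jn(u)$ for some $j$. Hence $n(u)$ has a smaller $\ell$-part than $n(y)$, and $v(1-u)\le\Phi_{|n(u)|}(H(x))<v(1-y)$. $\qquad\Box$

\hd{Lemma 5.} Let $0<h\le\min(1,\frac18\log p)$. Let $U\subset\G$ be a finite set such that the numbers $\log|u|$, $u\in U$, have mutual distances at least $4h$ modulo $\frac12\log p$. Then there is a $\Q$-linear map $\Lambda:\Q(\G)\to\mathbb C$ such that
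\begin{itemize}
\item[(i)] $|\Lambda(x)|\le|x|$ for $x\in\G$, and $\Lambda(u)=|u|$ for $u\in U$;
\item[(ii)] $\Lambda(x)=0$ for $x\in\G$, unless $\log|x|$ is at distance less than $h$ from some $\log|u|$, $u\in U$, modulo $\frac12\log p$;
\item[(iii)] $|\Lambda(xt^j)-\Lambda(x)|\le\frac3h\,|x|\,\bigl||t|^j-1\bigr|$ for $x\in\G$ and $j\in\Z$.
\end{itemize}

\hd{Proof.} The elements $ut^j$ with $u\in U$ and $|j|\log|t|<2h$ have distinct moduli modulo $p^{\Z/2}$. So there is a $\Q^{ab}$-linear map which sends them to
\[ \Lambda(ut^j)=|ut^j|\,\max\bigl(0,\,1-|j|h^{-1}\log|t|\bigr) \]
and which kills the elements of $\G$ whose modulus lies in any other class. Properties (i) and (ii) are clear. It suffices to prove (iii) for $j=1$. If $\log|t|\ge h$, it follows from (i) and $|t|+1\le(1+2/h)(|t|-1)$. If $\log|t|<h$ and $\Lambda(x)$, $\Lambda(xt)$ are not both zero, the displayed formula applies to both, up to a common factor in $\Q^{ab}$. It bounds the difference by $|x|(|t|-1+h^{-1}\log|t|)$. $\qquad\Box$

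\hd{Proposition 2.} Suppose that $E$ is minimal. Then $\mathcal R\ne0$ in each of the following cases:
\begin{itemize}
\item[(a)] $p\ge26k$, and the total weight of the peaks is not zero;
\item[(b)] $p\ge p_0$, and $|w(B)|\le\exp(-q^{-1/4})\,|w(B_0)|$ for all neighbours $B$ of $B_0$.
\end{itemize}

\hd{Proof.} Divide $\Psi$ and all weights by $w(B_0)$.

(a) If $\zeta=1$, Lemma 3 gives $\tau(\Psi)>1-6k/(p-2)>0$. Otherwise $(1-\zeta)\Psi$ is the sum of $1-\xi$ and at most $6k$ strings with terms of modulus less than $1$. Here $\xi$ is either $0$ or a root of unity different from $1$, so $\tau(\xi)\le1/2$. Thus $\tau((1-\zeta)\Psi)>1/2-12k/(p-2)\ge0$.

(b) Put $\kappa=q^{-1/4}$. By concavity, each step away from $B_0$ lowers $\log|w|$ by at least $\kappa$. The root and the edges with $b\ge1/2$ form a subtree $\Gamma'$, which is a union of at most four paths from $B_0$. By Lemma 2,
\[ (q-1)\Psi=\sum_{B\in\Gamma'}(q+1-\deg_{\Gamma'}B)\,w(B)+\sum_{(B,B')}w(B)\,\Av(t^\phi-1), \]
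where $(B,B')$ runs over the edges leaving $\Gamma'$. These edges have total $b$ at most $2$, so the numbers $\Av(|t|^\phi-1)$ have sum at most $8\sqrt q$.

Apply the map $\Lambda$ of Lemma 5 with $U=\{1\}$ and $h=\kappa/4$. The second sum gives $O(q^{3/4})$. On each of the paths, and for each $j\ge0$, at most one vertex has $\log|w|$ within $h$ of $-\frac j2\log p$. So the first sum gives $q+O(qp^{-1/2})$. The implied constants are absolute, so $\Psi\ne0$ for large $p$. $\qquad\Box$

\medskip
Say that $E$ has \textsl{good reduction} if, in suitable coordinates, the linear factors of $\gamma$ have distinct zeros in $\mathbb P^1(R/P)$ and the other irreducible factors have none. Here each factor is scaled to be primitive. Three rational points always satisfy this, so the next result extends \cite[Proposition 2]{IS}.

\hd{Proposition 3.} If $E$ has good reduction, then $\mathcal R\ne0$, whatever $p$ and $q$ are.

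\hd{Proof.} Up to a non-zero factor, $\Psi$ equals $q+1+\sum_\theta\psi_\theta$. Here $\theta$ runs over the rational special points, and $\psi_\theta=(q-q^{\alpha_\theta})/(q^{\alpha_\theta}-1)$. Let $v$ be a valuation above $p$ with $v(q)=1$. If $b_\theta<1$, then $v(\psi_\theta)=1-b_\theta>0$. If this holds for all $\theta$, the sum is a unit. Otherwise let $b_{\theta_0}\ge1$. Since $E$ is a rupture curve, $b_{\theta_0}<2$, and $b_{\theta_0}+b_\theta<2$ for the other $\theta$. Then
\[ q+1+\psi_{\theta_0}=(q^{1+\alpha_{\theta_0}}-1)/(q^{\alpha_{\theta_0}}-1) \]
has valuation at most $b_{\theta_0}-1$. This is smaller than the valuation of each remaining term. $\qquad\Box$

\sd{Remark.} The following examples show that the hypotheses of Propositions 1 and 2 are needed. In each of them $f$ is homogeneous and is resolved by one blowing-up, so $\gamma=f$, $\delta=1$ and $\nu=2$.

(1) Let $q=16$, and let $Q$ be a binary quadratic form over $R$ which is irreducible modulo $P$. Take
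\[ f=x_2^{10}\,Q(x_1,x_2)\,Q(x_1,\pi x_2)\,Q(x_1-x_2,\pi x_2),\qquad t^2=-2 . \]
Then $t^{16}=q^2$ and $b_\infty=5/4$, so $E$ is a non-minimal rupture curve with candidate pole $s_0$. The integral of $\omega$ over $R$ is $(14+2t^2)/16=5/8$. Over the complement it is $\frac{15}{16}\sum_{j\ge1}(q/t^6)^j=\frac{15}{16}\cdot\frac{-2}3=-5/8$. So $\mathcal R=0$, and Proposition 1 does not extend to $p=2$.

(2) For any $K$, take $f=x_1^2-\pi x_2^2$ and $t=-q$. The peaks are $R$ and $P$, with weights $1$ and $-1$, and $\int\omega=1+t/q=0$. This is the mechanism of \cite[2.8]{Se}.

(3) For any $K$, let $a$ run over representatives of $R/P$, and take
\[ f=(x_1^{2q+4}-\pi x_2^{2q+4})\prod_a\bigl((x_1-\pi ax_2)^2-\pi^3x_2^2\bigr),\qquad t^{2q+2}=-q . \]
Then $w(R)=1$ and $w(P)=-1/t$, and $R$ is the only peak. But $\ord f(z,1)=2q+2$ for all $z\in P$, so $\int\omega=1+t^{2q+2}/q=0$. Here $k=q+1$. Taking $K=\Q_p$, we see that the bound in Proposition 2(a) is optimal up to a constant factor. We also see that a margin is needed in (b).

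\section{The poles of Igusa's $p$-adic zeta function}

We keep the setting of Section 2. So $K$ is any $p$-adic field, and $f$ is any polynomial such that $f_{red}$ has exactly one singular point in $X$. We write $N_E$ for the multiplicity of $f\circ g$ along $E$.

\hd{Theorem.} There is an absolute constant $p_0$ such that the following holds for all $K$, $f$, $X$ and all $s_0\in\mathbb C$.
\begin{enumerate}
\item The number $s_0$ is a pole of order two if and only if it is a candidate pole of two components which meet in $Y$.
\end{enumerate}
Suppose now that $s_0$ is neither a pole of order two nor a candidate pole of the strict transform. Let $I$ be the set of rupture curves with candidate pole $s_0$. If $I$ is empty, then $s_0$ is not a pole.
\begin{enumerate}\setcounter{enumi}{1}
\item If $I=\{E\}$ and $\Rea s_0<-\lambda_0$, then $s_0$ is a pole whenever $p\ge\min(p_0,7k(E))$.
\item If $I=\{E\}$ and $\Rea s_0=-\lambda_0$, then $s_0$ is a pole whenever condition (a) or (b) of Proposition 2 holds.
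\item If $I=\{E\}$ and $E$ has good reduction, then $s_0$ is a pole.
\item Let $I$ be non-empty. Put $k=\max_{E\in I}k(E)$, $N^*=\operatorname{lcm}_{E\in I}N_E$ and $n=\sum_{E\in I}N^*/N_E$. Suppose that $p\ge(25kn)^2$. Then $s_0$ is a pole if and only if
\[ \sum_{E\in I}\Psi_E(r)/N_E\ne0\qquad\text{for some }r>0 . \]
In particular, write $\lambda=\nu'/N'$ in lowest terms and suppose that $\lambda>\lambda_0$. Then $s_0$ is a pole unless $\sum_{E\in I'}\xi_E/N_E=0$ for a non-empty $I'\subset I$ and powers $\xi_E$ of the root of unity $t^{N'}q^{-\nu'}$.
\end{enumerate}

\hd{Proof.} (1) The condition is necessary. Suppose that it holds. The two components have equal ratios, so they belong to $\mathcal M$. An exceptional curve with two neighbours in $\mathcal M$ has two special points with $b_\theta=1$, and hence no others. So $\mathcal M$ is a chain. On an interior curve of the chain, put these points at $0$ and $\infty$. Then $\omega=C|z|_K^{\alpha_0-1}|dz|$ and $q^{\alpha_0}q^{\alpha_\infty}=1$. It follows step by step that $s_0$ is a candidate pole of all members of $\mathcal M$, and that $\omega=C|dz|/|z|_K$ on each interior curve.

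At an intersection point $Q$ of the chain, write $f\circ g$ and the Jacobian as monomials times units $\epsilon_1$ and $\epsilon_2$. The point $Q$ contributes a positive multiple of $|\epsilon_1(Q)|_K^{s_0}|\epsilon_2(Q)|_K$ to the coefficient of $(s-s_0)^{-2}$. The measure $\omega$ can also be computed in these coordinates. Indeed, multiplying the local equation of the curve by a unit $u$ changes it by the factor $|u|_K^{\pm(Ns_0+\nu)}=1$. Hence $|\epsilon_1(Q)|_K^{s_0}|\epsilon_2(Q)|_K=C$ at both special points of an interior curve. So this number is the same for all $Q$, and the contributions do not cancel.

In the remaining cases the residue at $s_0$ is a positive multiple of $\sum_{E\in I}\Psi_E/N_E$, by (\ref{res}). This gives the known statement for empty $I$. Parts (2), (3) and (4) follow from Propositions 1, 2 and 3.

(5) If all the sums vanish, so does the residue. For the converse, put $S=\sum_{E\in I}(N^*/N_E)\Psi_E$. If $\lambda>\lambda_0$, then $S$ is a sum of at most $3kn$ strings.

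Let $\lambda=\lambda_0$. Then $I$ consists of ends of the chain $\mathcal M$, so $|I|\le2$. If $|I|=2$, both curves have a rational special point with $b_\theta=1$. They then have infinitely many peaks, and $\zeta\ne1$. If $|I|=1$ and $\zeta=1$, then $s_0$ is a pole by Proposition 2(a). In the other cases we multiply $S$ by the one or two factors $1-\zeta$. This multiplies the sum of the terms of each modulus by the same non-zero number, and it turns $S$ into a sum of at most $4(3k+1)n$ strings.

So we may assume that $S$ is a sum of $a\le16kn$ strings. Take the largest modulus for which the terms $u_1,\dots,u_m$ of that modulus have a non-zero sum $c$. Then $m\le a$. The number $\sum_jc/u_j=|c/u_1|^2$ is a totally positive algebraic integer, so its normalised trace is at least $1$. Hence $\tau(c/u_j)\ge1/a$ for some $j$. By Lemma 3,
\[ \tau(S/u_j)>1/a-2a/(p-2)\ge0 , \]
so $S\ne0$.

For the last assertion, recall that each $\Psi_E$ has a single term of largest modulus, which lies in $-\langle q,t\rangle$. Let $I'$ consist of the curves for which this modulus is largest. The quotients of their leading terms are elements of $\langle q,t\rangle$ of modulus $1$, that is, powers of $t^{N'}q^{-\nu'}$. $\qquad\Box$

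\sd{Remark.} (1) Let $p\ge p_0$, and let $E$ be a non-minimal rupture curve. Suppose that its ratio $\nu/N$ differs from those of the other rupture curves and of the strict transform. Then the whole factor $1-q^{-\nu-Ns}$ divides the reduced denominator of $Z_f(s)$.

(2) Let $E$ be minimal. If its special points are rational and no subset of them has $\sum b_\theta=1$, there is only one peak, whatever the reduction. Then Proposition 2(a) applies to all candidate poles of $E$ once $p\ge26k$.

(3) Our strings have moduli in $q^{\Z/N'}$, so the trace in Lemma 3 is also at most $1/(q^{1/N'}-1)$. Hence $p$ may be replaced by $q^{1/N'}$ in the bounds $7k$, $26k$ and $(25kn)^2$. For a given graph and given numbers $k(E)$, part (5) therefore applies for all but finitely many $q$.

(4) For reduced $f$, the strict transform only has candidate poles with $t=q$, and these are covered by \cite{IS} for small $X$. We do not treat the non-real simple poles coming from multiple components.

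\medskip
Since $Z_f(s)\in\Q(q^{-s})$, the set of values of $t$ at the poles is stable under Galois conjugation. Our last result shows that, once rupture curves may share candidate poles, this is all that can be added in general to the theorem on real poles.

\hd{Proposition 4.} Let $K$ be any $p$-adic field, and let $N,\nu$ be positive integers with $2\nu<N$. Let $\Sigma$ be a Galois-stable set of roots of $t^N=q^\nu$ which contains the positive root. Then there are a reduced $f$ and a set $X$ as above such that every root of $t^N=q^\nu$ gives a candidate pole of a non-minimal rupture curve, and the roots which give poles are exactly those in $\Sigma$. The resolution graph and its numerical data can be chosen independently of $\Sigma$.

\hd{Proof.} The monic polynomial whose zeros are the roots outside $\Sigma$ has integer coefficients and is positive on $[0,\infty)$. By P\'olya's theorem \cite{Po}, its product with a high power of $1+t$ has non-negative coefficients. Write this product as $Q(t)=\sum_{i=1}^nt^{m_i}$. After multiplying by positive integers, we may assume that $n$ is the same for the finitely many sets $\Sigma$.

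Take $r$ so large that $e=r\nu-2\ge1$ and that $d=r(N-2\nu)+4$ satisfies $d\ge3n$ and $2/d<\nu/N$. Choose distinct $c_1,\dots,c_n\in K$, and put
\[ f=H(x_1,x_2)\prod_{i=1}^n(x_2-c_ix_1)(x_2-c_ix_1-x_1^{e+1}). \]
Here $H$ is a product of $d-2n$ pairwise non-proportional linear forms, chosen such that $u_i=H(1,c_i)\prod_{j\ne i}(c_i-c_j)^2$ has order $m+m_i$ with $m$ independent of $i$. To achieve this, fix $d-3n$ forms which vanish at no $(1,c_i)$, and let the others be $x_2-(c_i+\pi^{e_i})x_1$. For large $e_1,\dots,e_n$, the difference $\ord u_i-e_i$ does not depend on them, so we can choose them as required. Let $X$ be a small neighbourhood of the origin.

There are $n+1$ rupture curves. The first has numerical data $(d,2)$. The others are given by $x_1=0$ in the charts $x_2=x_1(c_i+x_1^ez)$. There
\[ f=x_1^{d+2e}z(z-1)(u_i+O(x_1)),\qquad dx=x_1^{e+1}dx_1\,dz , \]
so they have numerical data $(rN,r\nu)$ and are not minimal. At a root of $t^N=q^\nu$, the $i$-th of them has $\Psi=t^{m+m_i}\Psi_0$. The factor $\Psi_0$ does not depend on $i$, and it is non-zero by Proposition 3. The residue is thus a non-zero multiple of $Q(t)$, which is non-zero exactly for $t\in\Sigma$. $\qquad\Box$

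\end{document}
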